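\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{cite}

\usepackage{tikz}
\tikzset{every node/.style={draw,circle,inner sep=2pt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}[thm]{Observation}

\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\inertia}{\operatorname{inertia}}
\newcommand{\inertiaD}{\inertia_{\calD}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bone}{{\bf 1}}
\newcommand{\trans}{^\top}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\ZPP}{\mathrm{ZPP}}
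\newcommand{\RP}{\mathrm{RP}}
\newcommand{\coRP}{\mathrm{coRP}}
\newcommand{\coNP}{\mathrm{coNP}}

\begin{document}
\title{On the complexity of the addressing problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This paper shows that computing the length of an optimal Graham--Pollak addressing is NP-hard.  We study a family of graphs, the line cones, that attain the eigenvalue lower bound exactly when an underlying graph is $3$-colorable.  It follows that deciding whether this bound is attained is NP-complete, even for graphs of diameter $2$ with only one positive distance eigenvalue, and that the optimal length is not additive over blocks.  A second construction shows that, over any alphabet, the optimal length cannot be approximated within a factor less than $\sqrt2$ unless $\NP=\ZPP$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

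Let $G$ be a simple connected graph of order $n$.  Its \emph{distance matrix} is
\[\calD(G)=\begin{bmatrix}\dist_G(x,y)\end{bmatrix}.\]
We write $\inertiaD(G)=(n_+,n_-,n_0)$ when $\calD(G)$ has $n_+$ positive, $n_-$ negative, and $n_0$ zero eigenvalues.

An \emph{addressing} of $G$ of length $\ell$ gives each vertex a string in $\{0,1,*\}^\ell$ so that $\dist_G(x,y)$ is the number of positions at which one of $x,y$ has a $0$ and the other has a $1$.  The smallest possible length is denoted by $N(G)$.  If the symbols $0,1$ are replaced by $0,\ldots,r-1$, and we count the positions with two different symbols other than $*$, then the smallest length is denoted by $N_r(G)$; see \cite{WIS12}.  Thus, $N_r(G)\leq N_2(G)=N(G)$ for all $r\geq 2$.

In 1971, Graham and Pollak \cite{GP71} introduced addressings as a way to route messages in a network.  The two general bounds are
\begin{equation}
\label{eq:bounds}
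\max\{n_+,n_-\}\leq N(G)\leq n-1.
\end{equation}
The first appears in \cite{GP71}, and the second is a theorem of Winkler \cite{Winkler83}.  Following \cite{KRW88}, we say $G$ has an \emph{eigensharp addressing} if the first inequality is an equality.  This is the case for trees, cycles, and complete graphs \cite{GP71}, and for Hamming graphs \cite{CEMVV17}.  Cheng and Lin \cite{CL18} added the graphs whose blocks are $2$-clique paths.  They used the block formulas of Graham, Hoffman, and Hosoya \cite{GHH77} to show that these graphs have inertia $(1,n-1,0)$, so that the two bounds in \eqref{eq:bounds} meet.  On the other hand, the Petersen graph has no eigensharp addressing \cite{EGV04}.  Alon, Cioab\u{a}, Gilbert, Koolen, and McKay \cite{ACGKM21} studied $N(G)$ for small graphs by computer and showed that $N(G)\leq n-(2-o(1))\log_2n$ for almost all graphs.

These results lead to two basic questions:  Which graphs have an eigensharp addressing, and can $N(G)$ be computed efficiently?  To our knowledge, no hardness result for either question was known.  The closest one is due to Kratzke, Reznick, and West \cite{KRW88}, who showed that it is NP-hard to partition the edges of a graph into the fewest complete bipartite graphs.  An addressing is such a partition of the multigraph with adjacency matrix $\calD(G)$.  However, their argument needs graphs without $4$-cycles, while in this multigraph every two vertices are adjacent.

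\begin{figure}[h]
\begin{center}
\begin{tikzpicture}
\foreach \v/\ang in {1/90,2/210,3/330}{
\node (a\v) at (\ang:0.45) {};
\node (b\v) at (\ang:1.3) {};
\draw (a\v) -- (b\v);
}
\draw (a1) -- (a2) -- (a3) -- (a1);
\draw (b1) -- (b2) -- (b3) -- (b1);
\node[draw=none,rectangle] at (0,-1.2) {$H_1$};
\end{tikzpicture}
\hfil
\begin{tikzpicture}
\node (0) at (0,0) {};
\foreach \v/\ang in {1/90,2/210,3/330}{
\node (\v) at (\ang:1.3) {};
\draw (0) -- (\v);
}
\node (4) at (2.4,-0.65) {};
\node (5) at (1.76,0.45) {};
\draw (1) -- (2) -- (3) -- (1);
\draw (3) -- (4) -- (5) -- (3);
\node[draw=none,rectangle] at (0.6,-1.2) {$H_2$};
\end{tikzpicture}
\end{center}
\caption{Two graphs with $6$ vertices and $9$ edges}
\label{fig:two}
\end{figure}

Figure~\ref{fig:two} indicates where the difficulty lies.  For $i=1,2$, let $G_i$ be the line graph of $H_i$ together with a new vertex adjacent to all others.  Both graphs have order $10$ and inertia $(1,6,3)$.  Nevertheless, we will see that $N(G_1)=6$ and $N(G_2)=7$, and the reason is that $H_1$ is $3$-colorable while $H_2$ is not.

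Section~\ref{sec:cones} calls the graphs built in this way line cones and describes the column spaces of their distance matrices.  Section~\ref{sec:address} studies their addressings.  Theorem~\ref{thm:color} shows that, when every vertex of $H$ lies in a triangle, the line cone of $H$ has an eigensharp addressing if and only if $H$ is $3$-colorable.  As a by-product, Corollary~\ref{cor:blocks} shows that $N(G)$, unlike the distance determinant, can depend on more than the list of values on the individual blocks added together: it can be strictly smaller than their sum.  Section~\ref{sec:blowup} gives a random construction that turns any graph $H$ into a graph $G$ for which $N_r(G)$, up to scaling and a small error, is the vertex cover number of $H$.

Finally, Section~\ref{sec:complexity} answers the two questions.  By Theorem~\ref{thm:npc}, computing $N(G)$ is NP-hard, and recognizing the graphs with an eigensharp addressing is NP-complete.  This holds already for graphs of diameter $2$ with $n_+=1$.  By Theorem~\ref{thm:approx}, unless $\NP=\ZPP$, no polynomial-time algorithm approximates $N_r(G)$ within a factor less than $\sqrt{2}$, or approximates the saving $n-1-N_r(G)$ over Winkler's bound within a factor $n^{1/5-\varepsilon}$.

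We will describe an addressing position by position.  The \emph{sides} of position $j$ are the set $A_j$ of vertices with a $0$ and the set $B_j$ of vertices with a $1$ at that position; a side may be empty.  If $\ba_j$ and $\bb_j$ are their indicator vectors, then disjoint pairs $(A_1,B_1),\ldots,(A_\ell,B_\ell)$ form an addressing if and only if
\begin{equation}
\label{eq:sum}
\calD(G)=\sum_{j=1}^\ell\left(\ba_j\bb_j\trans+\bb_j\ba_j\trans\right).
\end{equation}
For instance, the pairs $(\{j\},\{j+1,\ldots,p\})$ for $j<p$ address $K_p$ with length $p-1$.  The all-one vector is $\bone$, and $[q]=\{1,\ldots,q\}$.  The chromatic number, the independence number, and the vertex cover number of a graph $H$ are $\chi(H)$, $\alpha(H)$, and $\tau(H)=|V(H)|-\alpha(H)$.

\section{The line cones and their distance matrices}
\label{sec:cones}

We regard each edge of a graph $H$ as a $2$-element subset of $V(H)$.

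\begin{defn}
The \emph{line cone} $C(H)$ of a graph $H$ has vertex set $E(H)\cup\{\varnothing\}$.  Two edges of $H$ are adjacent in $C(H)$ when they share a vertex, and the \emph{apex} $\varnothing$ is adjacent to every edge of $H$.
\end{defn}

\begin{obs}
\label{obs:dist}
Two disjoint edges of $H$ have distance $2$ in $C(H)$, through the apex.  Hence $C(H)$ has diameter at most $2$, and
\[\dist_{C(H)}(x,y)=\tfrac12|x|+\tfrac12|y|-|x\cap y|\]
for all vertices $x,y$ of $C(H)$.
\end{obs}

\begin{exam}
The line cone of $K_3$ is $K_4$.  The line cone of $K_4$ is the complete multipartite graph $K_{1,2,2,2}$.
\end{exam}

A graph is \emph{triangle-covered} if each of its vertices lies in a triangle.  For $v\in V(H)$, let $\bs_v$ be the vector indexed by $V(C(H))$ whose $x$-entry is $1$ if $v\in x$ and $0$ otherwise.  Let $S$ be the matrix whose columns are $\bone$ and the vectors $\bs_v$.  We index these columns by $0$ and by the vertices of $H$.

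\begin{lem}
\label{lem:inertia}
Let $H$ be a triangle-covered graph on $m$ vertices.  Then the columns of $S$ are linearly independent, and
\[\calD(C(H))=SQS\trans,\text{ where }
Q=\begin{bmatrix}0&\frac12\bone\trans\\[2pt] \frac12\bone&-I_m\end{bmatrix}.\]
Moreover, $\inertiaD(C(H))=(1,m,|E(H)|-m)$.
\end{lem}
\begin{proof}
Let ${\bf f}=c\bone+\sum_v\phi(v)\bs_v$.  The entry of ${\bf f}$ at the apex is $c$.  If $c=0$ and $u,v,w$ form a triangle of $H$, then
\begin{equation}
\label{eq:triangle}
2\phi(v)={\bf f}_{\{u,v\}}+{\bf f}_{\{v,w\}}-{\bf f}_{\{u,w\}}.
\end{equation}
Thus, ${\bf f}$ is the zero vector only when $c=0$ and $\phi=0$.

The factorization restates Observation~\ref{obs:dist}.  The Schur complement of $-I_m$ in $Q$ is $m/4>0$, so $Q$ has one positive and $m$ negative eigenvalues.  Since $S$ has full column rank, the same holds for $SQS\trans$, and its other $|E(H)|+1-(m+1)$ eigenvalues are zero.
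\end{proof}

So the inertia sees only the numbers of vertices and edges of $H$.  The structure of $H$ shows up in the $0,1$-vectors of the column space.

\begin{defn}
Let $H$ be triangle-covered.  A set $X\subseteq V(C(H))$ is \emph{affine} if its indicator vector has the form $c\bone+\sum_v\phi(v)\bs_v$.  The function $\phi$, which is unique by Lemma~\ref{lem:inertia}, is the \emph{weight} of $X$.  An affine set is \emph{even} if its weight takes values in $\mathbb{Z}$, and \emph{odd} if its weight takes values in $\frac12+\mathbb{Z}$.
\end{defn}

\begin{obs}
\label{obs:complement}
In the definition above, $c=1$ if $X$ contains the apex and $c=0$ otherwise.  The complement of $X$ in $V(C(H))$ is affine with weight $-\phi$.  In particular, taking complements preserves being even and being odd.
\end{obs}

\begin{lem}
\label{lem:affine}
Let $H$ be connected and triangle-covered.  Then every affine set $X$ is even or odd.  If $X$ does not contain the apex, then there is an independent set $I$ of $H$, possibly empty, such that
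\[X=\begin{cases}
\{e\in E(H): e\cap I\neq\varnothing\} & \text{if $X$ is even},\\
\{e\in E(H): e\cap I=\varnothing\} & \text{if $X$ is odd}.
\end{cases}\]
\end{lem}
\begin{proof}
By Observation~\ref{obs:complement}, we may assume that $X$ does not contain the apex.  Then $\phi(u)+\phi(v)$ is $1$ for every edge $\{u,v\}$ in $X$ and is $0$ for every other edge.  Equation~\eqref{eq:triangle} gives $\phi(v)\in\{-\frac12,0,\frac12,1\}$ for every $v$.  The weights of two adjacent vertices have an integer sum, and $H$ is connected.  Therefore, either all weights are in $\{0,1\}$ or all weights are in $\{-\frac12,\frac12\}$.

In the first case, let $I$ be the set of vertices of weight $1$.  In the second case, let $I$ be the set of vertices of weight $-\frac12$.  An edge inside $I$ would have sum $2$ or $-1$, so $I$ is independent.  The description of $X$ follows by listing the edges of sum $1$.
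\end{proof}

\section{Addressing the line cones}
\label{sec:address}

We first turn a coloring of $H$ into an addressing of $C(H)$.  The Johnson graph $J(k,2)$ is the line graph of $K_k$.  Its vertices are the $2$-subsets of $[k]$, and two of them, $x$ and $y$, have distance $2-|x\cap y|$.  We need the following case of the addressing of Johnson graphs in \cite{ACGKM21}.

\begin{lem}
\label{lem:johnson}
{\rm \cite{ACGKM21}} For $k\geq 3$, $N(J(k,2))\leq 2(k-2)$.
\end{lem}

Only $k=3,4$ are used in the applications.  For $k=3$ the graph is $K_3$.  For $k=4$, one may give $12$, $13$, $34$, $24$, $14$, $23$ the strings $0000$, $0100$, $1100$, $1000$, $**10$, $**01$.

\begin{lem}
\label{lem:upper}
If $H$ has $m$ vertices and $\chi(H)=k\geq 3$, then $N(C(H))\leq m+k-3$.
\end{lem}
\begin{proof}
Fix a proper coloring with color classes $I_1,\ldots,I_k$.  For an edge $e$, let $\kappa(e)\in V(J(k,2))$ be the pair of colors on its ends.  We use three groups of positions.

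The first group is the single position with sides $\{\varnothing\}$ and $E(H)$.  The apex gets a $*$ at all other positions, so its distances are correct.

In the second group, each edge $e$ receives the address of $\kappa(e)$ from Lemma~\ref{lem:johnson}.  These $2(k-2)$ positions contribute $2-|\kappa(e)\cap\kappa(f)|$ to a pair of edges $e,f$.

For the third group, take each class $I_i=\{v_1,\ldots,v_p\}$.  For $j=1,\ldots,p-1$, add a position whose sides are the edges at $v_j$ and the edges meeting $\{v_{j+1},\ldots,v_p\}$.  These sides are disjoint because $I_i$ is independent.  The positions from $I_i$ contribute $1$ to $e,f$ if $e$ and $f$ meet $I_i$ in two different vertices, and contribute $0$ otherwise.  Hence the $m-k$ positions of the third group contribute $|\kappa(e)\cap\kappa(f)|-|e\cap f|$.

The total for $e,f$ is $2-|e\cap f|$, which is their distance.  The length is $1+2(k-2)+(m-k)=m+k-3$.
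\end{proof}

\begin{exam}
Let $H$ have the edges $12,13,23,24,34$, and use the color classes $\{1,4\}$, $\{2\}$, $\{3\}$.  Lemma~\ref{lem:upper} gives the following addressing of length $m=4$.
\[\begin{array}{cccccc}
\varnothing & 23 & 12 & 24 & 13 & 34\\
\hline
0{*}{*}{*} & 10{*}{*} & 1100 & 1101 & 1110 & 1111
\end{array}\]
\end{exam}

For the converse we need two lemmas.  The first is a known necessary condition for equality in the eigenvalue bound; see \cite{GSW99}, and see \cite{EGV04} for its use on the Petersen graph.  We include the short proof.

\begin{lem}
\label{lem:column}
Suppose $\inertiaD(G)=(n_+,n_-,n_0)$ and $G$ has an addressing of length $n_-$.  Then the indicator vector of every side lies in the column space of $\calD(G)$.
\end{lem}
\begin{proof}
Write $\calD=\calD(G)$, and let $n$ be the order of $G$.  Let $K$ be the space of vectors orthogonal to $\ba_1,\ldots,\ba_{n_-}$, so $\dim K\geq n-n_-$.  By \eqref{eq:sum}, $\bx\trans\calD\bx=0$ for all $\bx\in K$, and therefore for all $\bx\in K+\ker\calD$.  The form $\bx\trans\calD\bx$ is negative definite on some subspace of dimension $n_-$, and this subspace meets $K+\ker\calD$ only in the zero vector.  Thus, $\dim(K+\ker\calD)\leq n-n_-$, which forces $\ker\calD\subseteq K$.  So each $\ba_j$ is orthogonal to $\ker\calD$ and lies in the column space of the symmetric matrix $\calD$.  The same argument applies to the vectors $\bb_j$.
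\end{proof}

The second lemma is a parity argument.  It puts no condition on the length.

\begin{lem}
\label{lem:parity}
Let $H$ be connected and triangle-covered.  If $C(H)$ has an addressing all of whose sides are affine, then $H$ is $3$-colorable.
\end{lem}
\begin{proof}
By exchanging the two sides of a position when necessary, we may assume that no $A_j$ contains the apex.  Write
\[\ba_j=\sum_v\phi_j(v)\bs_v\quad\text{and}\quad\bb_j=c_j\bone+\sum_v\psi_j(v)\bs_v,\]
where $c_j=1$ if $B_j$ contains the apex and $c_j=0$ otherwise.  Substitute these into \eqref{eq:sum}.  Since $S$ has full column rank, the result may be compared with the matrix $Q$ of Lemma~\ref{lem:inertia} entry by entry.  For a fixed vertex $v$ of $H$, the $0,v$-entry and the $v,v$-entry give
\begin{equation}
\label{eq:entries}
\sum_jc_j\phi_j(v)=\frac12\quad\text{and}\quad\sum_j2\phi_j(v)\psi_j(v)=-1.
\end{equation}

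By Lemma~\ref{lem:affine}, each side is even or odd.  Let
\[\begin{aligned}
J_1&=\{j: A_j\text{ is odd and }B_j\text{ contains the apex}\},\\
J_2&=\{j: A_j\text{ and }B_j\text{ are both odd}\}.
\end{aligned}\]
A term of the first sum in \eqref{eq:entries} lies in $\frac12+\mathbb{Z}$ if $j\in J_1$ and in $\mathbb{Z}$ otherwise.  Hence $|J_1|$ is odd.  A term of the second sum lies in $\frac12+\mathbb{Z}$ if $j\in J_2$ and in $\mathbb{Z}$ otherwise.  Hence $|J_2|$ is even.  Therefore, some $j$ belongs to exactly one of $J_1$ and $J_2$.  For this $j$, the side $A_j$ is odd, so it consists of the edges that miss some independent set $I$.

Suppose $j\in J_1\setminus J_2$.  Then $B_j$ is even and contains the apex.  Its complement is even and does not contain the apex, so the complement consists of the edges that meet some independent set $I'$.  Suppose instead $j\in J_2\setminus J_1$.  Then $B_j$ is odd and does not contain the apex, so it consists of the edges that miss some independent set $I'$.

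In both cases, every edge that misses $I'$ belongs to $B_j$.  Since $A_j\cap B_j=\varnothing$, no edge misses both $I$ and $I'$.  Thus, $I$, $I'\setminus I$, and $V(H)\setminus(I\cup I')$ are the classes of a proper $3$-coloring.
\end{proof}

\begin{thm}
\label{thm:color}
Let $H$ be a triangle-covered graph on $m$ vertices.  Then
\[m\leq N(C(H))\leq m+\chi(H)-3.\]
The equality $N(C(H))=m$ holds, that is, $C(H)$ has an eigensharp addressing, if and only if $H$ is $3$-colorable.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:inertia}, $\max\{n_+,n_-\}=n_-=m$ for $C(H)$.  The two inequalities follow from \eqref{eq:bounds} and Lemma~\ref{lem:upper}.  If $H$ is $3$-colorable, then $\chi(H)=3$ and they agree.

Conversely, take an addressing of length $m$.  By Lemmas~\ref{lem:column} and \ref{lem:inertia}, the indicator vector of each side is in the column space of $S$, so all sides are affine.  Let $H'$ be a component of $H$.  By Observation~\ref{obs:dist}, the addresses of the vertices of $C(H')$ form an addressing of $C(H')$, and its sides are again affine.  By Lemma~\ref{lem:parity}, $H'$ is $3$-colorable.  This holds for every component, so $H$ is $3$-colorable.
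\end{proof}

In particular, $N(C(H))=m+1$ when $\chi(H)=4$.  This gives the values claimed for Figure~\ref{fig:two}.

Addressings of the blocks of a graph can be concatenated, by giving each vertex the address of its nearest vertex in each block.  So $N(G)$ is at most the sum of its values on the blocks.  For the graphs in \cite{CL18} this bound is exact.  In general it is not.

\begin{cor}
\label{cor:blocks}
Let $G$ be obtained from $t$ copies of $K_{1,2,2,2}$ by identifying their vertices of degree $6$.  Then each of the $t$ blocks $B$ of $G$ has $N(B)=5$, while $N(G)=4t+1$.
\end{cor}
\begin{proof}
Each block is $C(K_4)$, and $G=C(H)$, where $H$ is the disjoint union of $t$ copies of $K_4$.  Both $K_4$ and $H$ are triangle-covered with chromatic number $4$, so Theorem~\ref{thm:color} applies.
\end{proof}

\section{The random blow-ups}
\label{sec:blowup}

Theorem~\ref{thm:color} distinguishes two lengths that differ by one.  To rule out approximation, we need a lower bound that can exceed the eigenvalue bound by a constant factor.  We obtain it by placing random edges at chosen pairs.

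\begin{defn}
Let $H$ be a graph on $m\geq 2$ vertices, and let $q=m^2$.  The \emph{random blow-up} of $H$ is the following random graph $G$ of order $n=mq^2+1=m^5+1$.  Its vertices are an apex, adjacent to all other vertices, and the triples in $V(H)\times[q]\times[q]$.  For distinct triples $(i,a,b)$ and $(i',a',b')$:
\begin{itemize}
\item if $\{i,i'\}\in E(H)$, they form a \emph{random pair} and are adjacent with probability $\frac12$, independently of all other pairs;
\item otherwise, they are adjacent if and only if $(i,a)=(i',a')$ or $b=b'$.
\end{itemize}
\end{defn}

\begin{obs}
\label{obs:blowup}
Because of the apex, $G$ has diameter $2$.  The entries of $\calD(G)$ at the random pairs are independent and uniform on $\{1,2\}$, and all other entries are fixed.
\end{obs}

The upper bound follows the approach of \cite{ACGKM21} to random graphs: address one induced subgraph economically, and spend one position on each remaining vertex.

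\begin{lem}
\label{lem:blowupper}
Every outcome $G$ of the random blow-up of $H$ satisfies
\[N(G)\leq \tau(H)q^2+(\alpha(H)+1)q.\]
\end{lem}
\begin{proof}
Let $I$ be a maximum independent set of $H$, let $X=I\times[q]\times[q]$, and let $Y=V(G)\setminus X$.  Then $|Y|=\tau(H)q^2+1$.

There is no random pair inside $X$.  So the distance between $(i,a,b)$ and $(i',a',b')$ in $X$ is the number of true statements among $(i,a)\neq(i',a')$ and $b\neq b'$.  Give $(i,a,b)$ the address of $(i,a)$ in the complete graph on $I\times[q]$, followed by the address of $b$ in the complete graph on $[q]$.  This takes $(\alpha(H)q-1)+(q-1)$ positions, at which all of $Y$ gets $*$.

Next, add one position with sides $X$ and $Y$.  Finally, order $Y$, and add a position for each $y\in Y$.  One side is $\{y\}$.  The other side consists of all vertices at distance $2$ from $y$, together with the neighbors of $y$ in $Y$ that come after $y$.

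A pair $x\in X$, $y\in Y$ is counted at the position $(X,Y)$, and it is counted at the position of $y$ exactly when its distance is $2$.  A pair inside $Y$ is counted at the positions of both of its vertices if its distance is $2$, and at the position of the earlier one if its distance is $1$.  Thus, we have an addressing, and its length is as claimed.
\end{proof}

For the lower bound, we restrict $\calD(G)$ to the vectors orthogonal to one side of each position, as in Tverberg's proof of the Graham--Pollak theorem \cite{Tverberg82}.  The next lemma says that a fixed subspace is very unlikely to play this role.  Its proof uses the pivoting argument behind Odlyzko's bound on the number of $\pm1$-vectors in a subspace \cite{Odlyzko88}.

\begin{lem}
\label{lem:subspace}
Fix an $n\times n$ real matrix $F$ and a subspace $K$ of $\mathbb{R}^{V(G)}$ with $\dim K\geq(\alpha(H)+\frac14)q^2+1$.  Then the probability that
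\[\bx\trans\calD(G)\by=\bx\trans F\by\quad\text{for all }\bx,\by\in K\]
is at most $2^{-q^4/4}$.
\end{lem}
\begin{proof}
Choose $P\subseteq V(G)$ with $|P|=\dim K$ such that restriction to $P$ maps $K$ bijectively onto $\mathbb{R}^P$.  For $u\in P$, let $\bx^{(u)}\in K$ be the vector that is $1$ at $u$ and $0$ on the rest of $P$.  For $u,v\in P$,
\[(\bx^{(u)})\trans\calD(G)\bx^{(v)}=\dist_G(u,v)+R_{u,v},\]
where $R_{u,v}$ involves only entries of $\calD(G)$ with at least one index outside $P$.  Condition on all of those entries.  The event in the statement then prescribes $\dist_G(u,v)$ for all $u,v\in P$.  By Observation~\ref{obs:blowup}, its probability is at most $2^{-t}$, where $t$ is the number of random pairs inside $P$.

It remains to bound $t$.  For $i\in V(H)$, let $p_i\in[0,1]$ be the fraction of the $q^2$ triples $(i,a,b)$ that lie in $P$.  Then
\[\sum_ip_i\geq\alpha(H)+\frac14\quad\text{and}\quad t=q^4\sum_{\{i,i'\}\in E(H)}p_ip_{i'}.\]
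Select each vertex $i$ of $H$ independently with probability $p_i$, and then discard one end of each edge whose ends were both selected.  An independent set remains, so taking expectations gives
\[\alpha(H)\geq\sum_ip_i-\sum_{\{i,i'\}\in E(H)}p_ip_{i'}.\]
Therefore, $t\geq q^4/4$.
\end{proof}

Summing over the smaller sides only is a device from the study of biclique partitions of random graphs; see, e.g., \cite{BH22}.  Here it suffices because the smaller sides have few vertices in total.

\begin{thm}
\label{thm:blowup}
Let $G$ be the random blow-up of a graph $H$ on $m$ vertices.  With probability $1-o(1)$ as $m\to\infty$, uniformly in $H$,
\[\tau(H)-\frac14<\frac{N_r(G)}{m^4}\leq\tau(H)+\frac2m\quad\text{for all }r\geq 2.\]
The upper bound holds for every outcome.
\end{thm}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:blowupper}, since $N_r(G)\leq N(G)$, $q^2=m^4$, and $(\alpha(H)+1)q\leq 2m^3$.

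The lower bound is trivial if $\tau(H)=0$.  Otherwise, let $\ell=\lfloor(\tau(H)-\frac14)q^2\rfloor$, so $\ell\leq n$.  Suppose $G$ has an addressing of length at most $\ell$ over some alphabet.  By appending $*$'s, we may assume the length is exactly $\ell$.  At position $j$, the vertices without a $*$ fall into classes according to their symbols.  Let $B_j$ be a largest class, or the empty set if there is no class, and let $A_j$ be the union of the other classes.  The \emph{sketch} of the addressing is the list of sets $A_1,\ldots,A_\ell$ together with their partitions into classes.  It does not record the sets $B_j$.

First we count the sketches.  A vertex of $A_j$ lies in a class of size at most $|B_j|$, so position $j$ separates it from at least $|A_j|$ vertices.  Hence position $j$ separates at least $|A_j|^2/2$ pairs.  The distances in $G$, summed over unordered pairs, total at most $n^2$.  Thus, $\sum_j|A_j|^2\leq 2n^2$, and the Cauchy--Schwarz inequality gives
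\[\sum_{j=1}^\ell|A_j|\leq\sqrt{2\ell n^2}\leq 2n^{3/2}.\]
Fix an order on the vertices.  A sketch is determined by the set of triples $(j,u,w)$ in which $u\in A_j$ and $w$ is the first vertex in the class of $u$.  Therefore, all sketches that can occur, for any outcome $G$, lie in a fixed family of size at most
\[(n^3+1)^{2n^{3/2}}\leq 2^{8n^{3/2}\log_2n}.\]

Now fix a sketch in this family.  Let $F$ be the matrix whose $u,v$-entry is the number of positions $j$ at which $u$ and $v$ lie in different classes of $A_j$.  Let $K$ be the space of vectors orthogonal to $\ba_1,\ldots,\ba_\ell$.  Both $F$ and $K$ depend only on the sketch, and
\[\dim K\geq n-\ell\geq\left(\alpha(H)+\tfrac14\right)q^2+1.\]
If $G$ has an addressing with this sketch, then
\[\calD(G)=F+\sum_{j=1}^\ell\left(\ba_j\bb_j\trans+\bb_j\ba_j\trans\right),\]
so $\bx\trans\calD(G)\by=\bx\trans F\by$ for all $\bx,\by\in K$.  By Lemma~\ref{lem:subspace}, this has probability at most $2^{-m^8/4}$.

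Since $n=m^5+1$, we have $n^{3/2}\log_2n=O(m^{15/2}\log m)=o(m^8)$.  Summing over the sketches shows that the lower bound fails with probability $o(1)$.
\end{proof}

\section{Applications to the complexity of addressing}
\label{sec:complexity}

We now apply Theorems~\ref{thm:color} and \ref{thm:blowup} to the questions in Section~\ref{sec:intro}.

\begin{thm}
\label{thm:npc}
The following two problems are NP-complete.
\begin{enumerate}[label={\rm (\roman*)}]
\item Given a connected graph $G$ and an integer $\ell$, decide whether $N(G)\leq\ell$.
\item Given a connected graph $G$, decide whether $G$ has an eigensharp addressing.
\end{enumerate}
Both remain NP-complete for graphs of diameter $2$ whose distance matrices have exactly one positive eigenvalue.
\end{thm}
\begin{proof}
By \eqref{eq:bounds}, an optimal addressing has length less than $n$, so it is a certificate of polynomial size.  The inertia of $\calD(G)$ can be found in polynomial time, for example from the signs of the coefficients of its characteristic polynomial.  Hence both problems are in NP.

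Deciding whether a graph $H_0$ is $3$-colorable is NP-complete \cite{GJS76}, and we may assume $H_0$ has at least two vertices.  Form $H$ by adding, for each vertex $v$ of $H_0$, two new vertices that make a triangle with $v$.  Then $H$ is triangle-covered, and $H$ is $3$-colorable if and only if $H_0$ is.  The graph $G=C(H)$ has diameter $2$, and it has $n_+=1$ by Lemma~\ref{lem:inertia}.  By Theorem~\ref{thm:color}, $H_0$ is $3$-colorable if and only if $N(G)\leq|V(H)|$, and this holds if and only if $G$ has an eigensharp addressing.
\end{proof}

\begin{rem}
A graph with $n_+=1$ and $n_0=0$ always has an eigensharp addressing by \eqref{eq:bounds}; this is the situation in \cite{CL18}.  Theorem~\ref{thm:npc} shows what happens when the condition $n_0=0$ is dropped.  Unless $\NP=\coNP$, the graphs with $n_+=1$ and no eigensharp addressing cannot be characterized by obstructions that are checkable in polynomial time.
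\end{rem}

For approximation, we use the following known results.  Part (i) is a consequence of the $2$-to-$2$ games theorem, whose proof was completed by Khot, Minzer, and Safra \cite{KMS23}.  Part (ii) is due to Khot and Regev \cite{KR08}, and part (iii) is due to H{\aa}stad \cite{Hastad99} and Zuckerman \cite{Zuckerman07}.

\begin{lem}
\label{lem:gaps}
{\rm \cite{KMS23,KR08,Hastad99,Zuckerman07}} Let the input be a graph $H$ on $m$ vertices and a positive integer $k$.
\begin{enumerate}[label={\rm (\roman*)}]
\item For each $\rho$ with $1<\rho<\sqrt2$, it is NP-hard to distinguish $\tau(H)\leq k$ from $\tau(H)\geq\rho k$.
\item Under the Unique Games Conjecture, the same holds for $1<\rho<2$.
\item For each $0<\delta<1$, it is NP-hard to distinguish $\alpha(H)\geq k$ from $\alpha(H)\leq k/m^{1-\delta}$.
\end{enumerate}
\end{lem}

\begin{thm}
\label{thm:approx}
Fix $r\geq 2$ and $0<\varepsilon<\frac15$, and assume $\NP\neq\ZPP$.  Then, even for graphs $G$ of order $n$ and diameter $2$, no polynomial-time algorithm approximates
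\begin{enumerate}[label={\rm (\roman*)}]
\item $N_r(G)$ within a factor $\sqrt2-\varepsilon$;
\item $N_r(G)$ within a factor $2-\varepsilon$, if the Unique Games Conjecture holds;
\item $n-1-N_r(G)$ within a factor $n^{1/5-\varepsilon}$.
\end{enumerate}
\end{thm}
\begin{proof}
In each case, we turn the approximation algorithm into a randomized polynomial-time test for the corresponding problem in Lemma~\ref{lem:gaps}.  The test always accepts in the first alternative, and it rejects with probability at least $\frac12$ in the second.  This gives $\NP\subseteq\coRP$.  Then $\coNP\subseteq\RP\subseteq\NP$, so $\NP=\coNP\subseteq\RP\cap\coRP=\ZPP$, contrary to the assumption.

Given $H$ and $k$, sample the random blow-up $G$ of $H$, which takes polynomial time.  Inputs in which $m$ is bounded by a constant are decided directly, so we may assume $m$ is large.

For (i) and (ii), suppose the algorithm returns $T$ with $N_r(G)\leq T\leq\rho'N_r(G)$, where $\rho'$ is the stated factor.  Choose $\rho>\rho'$ in the range allowed by Lemma~\ref{lem:gaps}.  When $k$ is bounded by a constant, we can check all sets of at most $k$ vertices in polynomial time.  So we may assume $\rho k-\frac14\geq\rho'(k+1)$.  Accept if and only if $T\leq\rho'(k+1)m^4$.  If $\tau(H)\leq k$, then the upper bound in Theorem~\ref{thm:blowup} shows that the test always accepts.  If $\tau(H)\geq\rho k$, then with probability $1-o(1)$,
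\[T\geq N_r(G)>\left(\rho k-\tfrac14\right)m^4\geq\rho'(k+1)m^4,\]
and the test rejects.

For (iii), let $s=n-1-N_r(G)=m^5-N_r(G)$, and suppose the algorithm returns $T$ with $s/n^{1/5-\varepsilon}\leq T\leq s$.  Since $\alpha(H)=m-\tau(H)\geq 1$, Theorem~\ref{thm:blowup} gives
\[\tfrac12\alpha(H)m^4\leq s\leq 2\alpha(H)m^4,\]
where the first inequality always holds and the second holds with probability $1-o(1)$.  Also, $n^{1/5-\varepsilon}\leq 2m^{1-5\varepsilon}$.  Take $\delta=\varepsilon$ in Lemma~\ref{lem:gaps}, and accept if and only if $T\geq\frac14km^{3+5\varepsilon}$.  If $\alpha(H)\geq k$, then the test always accepts.  If $\alpha(H)\leq k/m^{1-\varepsilon}$, then with probability $1-o(1)$,
\[T\leq 2km^{3+\varepsilon}<\tfrac14km^{3+5\varepsilon},\]
and the test rejects.
\end{proof}

\begin{rem}
The reduction in Theorem~\ref{thm:npc} is deterministic, while the one in Theorem~\ref{thm:approx} is randomized.  We have not shown that Theorem~\ref{thm:approx} holds under the weaker assumption $\mathrm{P}\neq\NP$.  Our results also leave open the complexity of deciding whether $N(G)=n-1$, since both constructions produce graphs well below Winkler's bound.
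\end{rem}

\end{document}
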